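\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\eH}{\widehat{H}}
\newcommand{\cH}{\widetilde{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tsH}{\widetilde{\mathsf{H}}}
\newcommand{\tsP}{\widetilde{\mathsf{P}}}
\newcommand{\mBZ}{\Gamma_{\rm M}^*}
\newcommand{\mG}{G_{\rm M}^\ell}
\newcommand{\iip}{\mathfrak{m}}
\newcommand{\ijp}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
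\newcommand{\Tay}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Accuracy of Incommensurate Continuum Models]{A Short Proof of Density of States Convergence for Continuum Models of Incommensurate Bilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Continuum models of twisted bilayer graphene can be built to any order by expanding a tight-binding Hamiltonian about the Dirac points. Quan, Watson and Massatt bounded the resulting error in the density of states, smeared by a Gaussian of width $\varepsilon$. Their argument relies on an earlier truncation theorem, contour integrals, and a ring decomposition of the resolvent. We give a short, self-contained proof that needs none of these. A weighted norm inequality confines the low-energy states of both models to momenta where the models agree, and Duhamel's formula compares them there. The proof also replaces a factor $\varepsilon^{-4}$ by $\varepsilon^{-2}$ and removes the dependence of the Taylor error constant on the twist angle.
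\end{abstract}

\maketitle

\section{Introduction}

At a generic twist angle, twisted bilayer graphene (TBG) is not periodic, and its tight-binding Hamiltonian has no band structure. Its low-energy electrons are therefore usually described by moir\'e-periodic continuum models, above all that of Bistritzer and MacDonald (BM) \cite{BM}. Since the flat bands of these models are the input to many-body calculations, one would like to know how faithful they are to the atomic-scale model.

Quan, Watson and Massatt \cite{QWM} placed the BM model in a hierarchy indexed by an intralayer Taylor order $\iip$, an interlayer Taylor order $\ijp$, and a hopping range $\tau$. Their main result \cite[Theorem 3.1]{QWM} bounds the error in the density of states (DoS) of each member. The proof has three stages. The tight-binding model is reduced to a finite matrix by the truncation theorem of \cite{MCLO,MCL}. The entries of that matrix are Taylor-expanded. The expanded matrix is then compared with the continuum model by a contour integral, in which the resolvent is cut into rings of momenta and estimated through iterated Schur complements.

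In this paper we prove the estimate by comparing the two models directly. They act on the same lattice of momenta, on which a typical interlayer hop has length proportional to the twist angle $\theta$. Away from the Dirac points the intralayer energy exceeds the interlayer coupling. Applying the Hamiltonian once to an exponentially weighted spectral projection then shows that low-energy states decay there at a rate of order $\theta^{-1}$ (Lemma \ref{lem:decay}). Now let $\Pi$ project onto a neighborhood of one Dirac point. It intertwines the two Hamiltonians up to the Taylor error and a term at the edge of the neighborhood, where those states are exponentially small. By Duhamel's formula it also nearly intertwines their Gaussians (Lemma \ref{lem:duhamel}). The local densities of states thus agree inside the neighborhood, and both are negligible outside it.

The outcome is Theorem \ref{thm:main}, from which the estimate of \cite{QWM} follows in Corollary \ref{cor:QWM}. Its constants do not depend on $\iip$, $\ijp$ or $\tau$, and no order has to be taken large. We quote no result from \cite{QWM,MCLO,MCL}.

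We close with the work on which this paper draws. The models and the form of the estimate are those of \cite{QWM}. The momentum space formula for the DoS, and the observation that the monolayer bands confine the relevant momenta, are due to Massatt, Carr, Luskin and Ortner \cite{MCLO}; see \cite{Wang,Beard} for Schr\"odinger operators and for trilayers. Our tools are classical. Exponential weights go back to Combes and Thomas \cite{CT} and Agmon \cite{Agmon}. Bounding a whole spectral projection through the equation it satisfies is the method of Davis and Kahan \cite{DK}, and exponential bounds on spectral projections were used to truncate spin Hamiltonians in \cite{AKL}. Loring, Lu and Watson \cite{LLW} proved real space locality of the smeared local DoS from a Fourier-type commutator bound, of which Lemma \ref{lem:duhamel} is an energy-localized variant. Our contribution is to combine these tools so that the truncated model is never needed. Continuum models of TBG have also been justified for wave packet dynamics \cite{WKML,QKLW,BCMQ,KLW}, which is a different question from the one treated here.

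\subsection{Structure of paper}
Section \ref{sec:tb} sets up the tight-binding model in momentum space. Section \ref{sec:cont} defines the continuum models and states the lemmas and the main theorem. All proofs are collected in the appendices.

\section{Tight-Binding Model}\label{sec:tb}

\subsection{Twisted bilayer tight-binding model}

Graphene has Bravais lattice $\R=A\Z^2$, reciprocal lattice $\R^*=2\pi A^{-T}\Z^2$, orbital displacements $\tau_A,\tau_B$, and Dirac points $K$, $K'=-K$, where
\[
A=\frac a2\begin{pmatrix}1&-1\\ \sqrt3&\sqrt3\end{pmatrix},\qquad
\tau_A=0,\qquad \tau_B=\frac{a}{\sqrt3}(0,1)^T,\qquad K=\frac{4\pi}{3a}(1,0)^T .
\]
The unit cells of $\R$ and $\R^*$ have areas $|\Gamma|$ and $|\Gamma^*|$. Layers $1$ and $2$ are rotated by $-\theta/2$ and $\theta/2$, with $0<\theta\le1$, and a subscript $j$ marks an object rotated with layer $j$. We write $\A_j$ for the two orbitals of layer $j$, and $\Omega=\bigcup_j\R_j\times\A_j$. The Hamiltonian is the self-adjoint operator $H$ on $\ell^2(\Omega)$ with blocks
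\[
(H_{jj})_{R\sigma,R'\sigma'}=h^{jj}_{\sigma\sigma'}(R-R'),\qquad
(H_{12})_{R\sigma,R'\sigma'}=h^{12}_{\sigma\sigma'}(R+\tau_\sigma-R'-\tau_{\sigma'}).
\]
With $\hat h(k)=\int e^{-ik\cdot x}h(x)\,dx$, we take over the following hypotheses from \cite{QWM}.

\begin{assumption}\label{as:inc}
The reciprocal lattices are incommensurate: $\R_1^*\cap\R_2^*=\{0\}$.
\end{assumption}

\begin{assumption}\label{as:inter}
Each $h^{12}_{\sigma\sigma'}$ is continuous, and $|h^{12}_{\sigma\sigma'}(x)|\le C_0e^{-\gamma_{12}|x|}$ and $|\hat h^{12}_{\sigma\sigma'}(k)|\le C_0e^{-\gamma_{12}'|k|}$ for some $C_0,\gamma_{12},\gamma_{12}'>0$.
\end{assumption}

\begin{assumption}\label{as:intra}
There are $\gamma_1,\gamma_2>0$ with $|h^{jj}_{\sigma\sigma'}(R)|\le C_0e^{-\gamma_j|R|}$.
\end{assumption}

For an energy $E$ and a width $\varepsilon>0$, the smeared DoS is
\[
D_\varepsilon(E):=\lim_{L\to\infty}\frac1{\#\Omega_L}\sum_{R\sigma\in\Omega_L}f(H)_{R\sigma,R\sigma},
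\qquad f(\lambda):=\frac{e^{-(\lambda-E)^2/2\varepsilon^2}}{\varepsilon\sqrt{2\pi}},
\]
where $\Omega_L=\{R\sigma\in\Omega:|R|<L\}$.

\subsection{Momentum Space}

For $\ell\in\Z^2$ put $G_j^\ell:=2\pi A_j^{-T}\ell$ and $\mG:=G_2^\ell-G_1^\ell$. The vectors $\mG$ form the moir\'e reciprocal lattice $\R_{\rm M}^*$, with unit cell $\mBZ$. Given $q\in\RR^2$, a \emph{site} is a pair $(j,k)$ with $j\in\{1,2\}$ and $k\in q+\R_{\rm M}^*$. We work in the space of square-summable $\C^2$-valued functions of the site. An \emph{$\ell$-hop} is a pair of sites $(1,k)$, $(2,k-\mG)$. For each $\ell$, every site lies on exactly one $\ell$-hop. Hence, for an operator $\sV$ with only interlayer blocks,
\begin{equation}\label{eq:norm}
\|\sV\|\le\sum_{\ell}\ \sup\{\text{norms of the blocks of $\sV$ on $\ell$-hops}\}.
\end{equation}

Define the $2\times2$ matrices
\begin{align*}
h_j(k)_{\sigma\sigma'}&:=\sum_{R\in\R_j}e^{-ik\cdot(R+\tau_\sigma-\tau_{\sigma'})}h^{jj}_{\sigma\sigma'}(R),&&\sigma,\sigma'\in\A_j,\\
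t_\ell(k)_{\sigma\sigma'}&:=|\Gamma|^{-1}e^{i(G_1^\ell\cdot\tau_\sigma-G_2^\ell\cdot\tau_{\sigma'})}\,\hat h^{12}_{\sigma\sigma'}(k+G_1^\ell),&&\sigma\in\A_1,\ \sigma'\in\A_2 .
\end{align*}
The reciprocal space Hamiltonian $\eH(q)$ is the operator with \emph{symbols} $(h_j,t_\ell)$, by which we mean
\begin{equation}\label{eq:symbols}
\begin{aligned}
(\eH(q)u)_1(k)&=h_1(k)u_1(k)+\textstyle\sum_\ell t_\ell(k)\,u_2(k-\mG),\\
(\eH(q)u)_2(k)&=h_2(k)u_2(k)+\textstyle\sum_\ell t_\ell(k+\mG)^\dagger\, u_1(k+\mG).
\end{aligned}
\end{equation}
It depends only on $q$ modulo $\R_{\rm M}^*$. Its absolute row and column sums are bounded uniformly in $q$, by Assumptions \ref{as:inter} and \ref{as:intra} and the identity $k+G_1^\ell=(k-\mG)+G_2^\ell$. We denote its interlayer part by $\widehat V(q)$.

The matrices in \cite{QWM} are indexed by vectors $G=G_2^\ell$ in layer $1$ and $G=G_1^\ell$ in layer $2$. They become ours, here and in Section \ref{sec:cont}, on relabeling these by $k=q+\mG$ and $k=q-\mG$ respectively and conjugating by the diagonal phases $e^{i(q+G-k)\cdot\tau_\sigma}$.

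The next formula is known \cite{MCLO}; we include its proof for completeness.

\begin{lemma}\label{lem:dos}
Let $n_j(k)$ be the trace of the diagonal block of $f(\eH(k))$ at the site $(j,k)$, and let $\nu^*:=(4|\Gamma^*|)^{-1}$. For any fundamental domains $F_j$ of $\R_j^*$,
\[
D_\varepsilon(E)=\nu^*\sum_{j=1}^2\int_{F_j}n_j(k)\,dk .
\]
\end{lemma}
\begin{proof}
Given in Appendix \ref{app:model}.
\end{proof}

\subsection{Low-Energy Momenta}

Let $\D_j:=\{\pm K_j\}+\R_j^*$ be the set of all Dirac points of layer $j$. It is a honeycomb with edge length $|K|$. Energies are measured from the Dirac energy.

\begin{assumption}\label{as:cone}
The monolayer bands are conical: $h_j(\pm K_j)=0$, and for some $v>0$,
\[
|h_j(k)u|\ge v\dist(k,\D_j)\,|u|\qquad\text{for all }k\in\RR^2,\ u\in\C^2 .
\]
\end{assumption}

In \cite{QWM} the conical band structure is part of the setting and is invoked in the proof, without being given a number. Some such condition is necessary: if $\nabla h_j(K_j)=0$, the continuum DoS defined below is infinite.

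We consider energies in $B_\Sigma:=(-\Sigma,\Sigma)$. Fix $\eta>0$ with $\eta\ge2\sup_q\|\widehat V(q)\|$; this covers the choice in \cite{QWM}, where the factor is $2+\alpha$. Set
\[
Z_j:=\{k: h_j(k)\text{ has an eigenvalue in }B_{\Sigma+\eta}\},\qquad
r_\Sigma:=\max_j\sup_{k\in Z_j}\dist(k,\D_j).
\]
Discs about neighboring Dirac points first touch at radius $r_m:=|K|/2$, and we fix a momentum cutoff $r$ with
\[
0<r\le r_m-r_\Sigma .
\]
In particular $Z_j\ne\RR^2$, so $\Sigma+\eta\le\sup_k\|h_j(k)\|$. From now on, $C$ and $\kappa$ are positive constants that depend only on $a$, on the constants in Assumptions \ref{as:inter}--\ref{as:cone}, and on a positive lower bound for $\eta$.

Choose a valley $\tK\in\{K,K'\}$, and give the site $(j,k)$ the coordinate $\xi:=k-\tK_j$. Functions of $\xi$ act by multiplication. In particular, $\one_X$ projects onto the sites with $\xi\in X$, and
\begin{equation}\label{eq:sites}
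\int_{\mBZ}\Tr\one_X\,dq=4|X| .
\end{equation}
The low-energy region of the valley and the \emph{window} around it are
\[
Z:=\bigcup_{j=1,2}\{\xi\in Z_j-\tK_j:|\xi|\le r_\Sigma\},\qquad W:=\{\xi:\dist(\xi,Z)\le r\}.
\]
Note that $0\in Z$ and that $|\xi|\le|K|/2$ on $W$.

Finally, let $p_\ell:=|\tK_1+G_1^\ell|=|\tK_2+G_2^\ell|$, which does not depend on $\theta$. The coordinates of the ends of an $\ell$-hop differ by $(\tK_1+G_1^\ell)-(\tK_2+G_2^\ell)$. At either end, the argument of $\hat h^{12}$ equals $\xi+\tK_j+G_j^\ell$. Therefore
\begin{gather}
\text{an $\ell$-hop changes $\xi$ by at most $\theta p_\ell$;}\label{eq:length}\\
\text{if one of its ends has $|\xi|\le2|K|$, its block in $\eH$ has norm at most $Ce^{-\gamma_{12}'p_\ell}$.}\label{eq:size}
\end{gather}

\section{Continuum models and their accuracy}\label{sec:cont}

\subsection{Continuum Model}

A \emph{cutoff} is a Borel function $\chi:\RR^2\to[0,1]$ that equals $1$ on $W$ and vanishes for $|\xi|>|K|$. Put $\tilde\chi(\xi):=\chi(\xi)\xi$ and $\rho:=\sup|\tilde\chi|$. In \cite{QWM}, $\chi$ is smooth and supported where $\dist(\xi,Z)\le r'$, with $0<r'-r\ll1$.

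Let $P_j^\iip$ and $U_\ell^\ijp$ be the Taylor polynomials at $\xi=0$ of $h_j(\tK_j+\xi)$ and $t_\ell(\tK_1+\xi)$, of orders $\iip,\ijp\ge0$. Let $\B_\tau$ be the set of $\ell$ for which $p_\ell$ takes one of its $\tau$ smallest values, and let $d_\tau$ be the largest of these values. The $(\iip,\ijp,\tau)$ continuum model of \cite{QWM} has Bloch fibers $\cH(q)$ of the form \eqref{eq:symbols}, with symbols
\[
\tilde h_j(\tK_j+\xi):=P_j^1(\xi)+(P_j^\iip-P_j^1)(\tilde\chi(\xi)),\qquad
\tilde t_\ell(\tK_1+\xi):=\begin{cases}U_\ell^\ijp(\tilde\chi(\xi)),&\ell\in\B_\tau,\\0,&\ell\notin\B_\tau.\end{cases}
\]
The choice $(1,0,1)$ gives the BM model. The interlayer part of $\cH(q)$ is bounded, so $\cH(q)$ is self-adjoint on the domain of its intralayer part. The continuum DoS is
\begin{equation}\label{eq:contdos}
D_\varepsilon^{(\iip,\ijp,\tau)}(E;\tK):=\nu^*\int_{\tK+\mBZ}\Tr f(\cH(q))\,dq=\nu^*\sum_{j=1}^2\int_{\RR^2}\tilde n_j(k)\,dk,
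\end{equation}
where $\tilde n_j$ is defined like $n_j$, with $\cH$ in place of $\eH$.

\subsection{Taylor Expansion}

It is convenient to have a model of infinite order. Let $H^\infty(q)$ have the symbols
\[
h_j^\infty(\tK_j+\xi):=P_j^1(\xi-\tilde\chi(\xi))+h_j(\tK_j+\tilde\chi(\xi)),\qquad
t_\ell^\infty(\tK_1+\xi):=t_\ell(\tK_1+\tilde\chi(\xi)),
\]
for all $\ell\in\Z^2$, and let $V^\infty(q)$ be its interlayer part. These are the tight-binding symbols when $\xi\in W$. The bound in \eqref{eq:size} holds for every hop of $H^\infty$, so $\|V^\infty(q)\|\le C$. Write $\gamma_h:=\gamma_{12}'/2$ and
\[
\Tay(s):=(\iip+1)\big(s\max_j\gamma_j^{-1}\big)^{\iip+1}+\#\B_\tau\,(\ijp+1)\big(s\gamma_{12}^{-1}\big)^{\ijp+1}.
\]

\begin{lemma}\label{lem:taylor}
For every $q$, we have $\|\cH(q)-H^\infty(q)\|\le C\big(e^{-\gamma_hd_\tau}+\Tay(\rho)\big)$.
\end{lemma}
\begin{proof}
Given in Appendix \ref{app:model}.
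\end{proof}

Extending the symbols beyond $W$ may enlarge the low-energy region. To measure by how much, let $\Lambda^\infty:=\Sigma+\eta/2+\sup_q\|V^\infty(q)\|$ and
\begin{equation}\label{eq:r0}
r_0:=\sup\big\{\dist(\xi,Z): h_j^\infty(\tK_j+\xi)\text{ has an eigenvalue in }B_{\Lambda^\infty}\text{ for some }j\big\}.
\end{equation}
We take for $\rho$, $\Lambda^\infty$ and $r_0$ the larger of their values in the two valleys. None of them depends on $\iip$, $\ijp$ or $\tau$. Differentiating in Assumption \ref{as:cone} gives
\begin{equation}\label{eq:elliptic}
|P_j^1(\xi)u|\ge v|\xi||u|,
\end{equation}
so $r_0$ is finite. It is small in the cases of interest:
\begin{enumerate}
\item[(a)] If $\|V^\infty\|\le\eta/2$ and $h_j^\infty$ has no eigenvalue in $B_{\Sigma+\eta}$ outside $W$, then $r_0=0$. This is the situation envisaged in \cite{QWM}, where the extension is not meant to create low-energy states.
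\item[(b)] If $\chi=\one_W$, then $|h_j^\infty u|\ge v|\xi||u|$ everywhere, and so $r_0\le\Lambda^\infty/v$.
\item[(c)] For any cutoff, $\|h_j^\infty-P_j^1\|\le C|\tilde\chi(\xi)|^2\le C\rho|\xi|$. Hence $r_0\le2\Lambda^\infty/v$ once $C\rho\le v/2$.
\end{enumerate}

\subsection{Convergence of the Density of States}

Let $E\in B_\Sigma$ and $0<\varepsilon\le1$, and put $S:=\Sigma+\eta/4$. We need three facts. The first is a rough count of the states of the continuum model.

\begin{lemma}\label{lem:count}
Each $\cH(q)$ has discrete spectrum, and $\int_{\mBZ}\Tr g(\cH(q))\,dq\le C$, where $g(\lambda):=e^{-(\lambda-E)^2/4}$.
\end{lemma}

The second is the decay of low-energy states. It replaces both the truncation theorem and the ring decomposition.

\begin{lemma}\label{lem:decay}
Let $\sH$ be $\eH(q)$ or $H^\infty(q)$, with intralayer part $\sH_0$ and interlayer part $\sV$. Let $X\subset\RR^2$ be such that, at all sites with $\xi\in X$, the block of $\sH_0$ has no eigenvalue in $B_\Lambda$, where $\Lambda:=\Sigma+\eta/2+\|\sV\|$. If $\sH=\eH(q)$, suppose also that $|\xi|\le2|K|$ on $X$. Let $\sH'$ be a bounded self-adjoint perturbation of $\sH$, and $\sP:=\one_{[-S,S]}(\sH')$. Then
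\[
\|\one_Y\sP\|\le C\big(e^{-\kappa b/\theta}+\|\sH'-\sH\|\big)\qquad\text{whenever }\dist(Y,X^c)\ge b>0 .
\]
Here $\kappa$ may be taken to be at most $\gamma_h$.
\end{lemma}

The third says that two Hamiltonians need only be compared on their low-energy states.

\begin{lemma}\label{lem:duhamel}
Let $\sH$ and $\tsH$ be self-adjoint, with $\sH$ bounded, and let $\sP$ and $\tsP$ be their spectral projections for $[-S,S]$. Let $\Pi$ be a finite-rank orthogonal projection with range in the domain of $\tsH$, and $Q:=\tsH\Pi-\Pi\sH$. Then
\[
\|f(\tsH)\Pi-\Pi f(\sH)\|\le\varepsilon^{-2}\big(\|Q\sP\|+\|\tsP Q\|\big)+2\sup_{|\lambda|>S}f(\lambda).
\]
\end{lemma}

These lemmas are proved in Appendix \ref{app:lemmas}. Our main result bounds
\[
{\rm Err}:=\Big|D_\varepsilon(E)-\sum_{\tK\in\{K,K'\}}D_\varepsilon^{(\iip,\ijp,\tau)}(E;\tK)\Big| .
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:inc}--\ref{as:cone} hold, and let $E\in B_\Sigma$, $\theta,\varepsilon\in(0,1]$ and $0<r\le r_m-r_\Sigma$. Put $\gamma_m:=\kappa/(4\theta)$ and $\gamma_g:=\eta^2/64$. Then, for all $\iip,\ijp,\tau$ and every cutoff,
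\begin{equation}\label{eq:main}
{\rm Err}\le C\Big(\varepsilon^{-2}e^{-\gamma_hd_\tau}+\varepsilon^{-2}e^{-\gamma_m(r-r_0)}+\varepsilon^{-1}e^{-\gamma_g\varepsilon^{-2}}+\varepsilon^{-2}\,\Tay(\rho)\Big).
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem 3.1]{QWM}}]\label{cor:QWM}
In the same setting, let $\chi$ be supported where $\dist(\xi,Z)\le r'$. If $r'-r$ is small enough, independently of $E,\varepsilon,\iip,\ijp,\tau$, then
\begin{equation}\label{eq:QWM}
{\rm Err}\le C_{\Sigma,\theta,\tau,r}\Big(\varepsilon^{-2}e^{-\gamma_hd_\tau}+\varepsilon^{-4}e^{-\gamma_mr}+\varepsilon^{-1}e^{-\gamma_g\varepsilon^{-2}}\Big)+\varepsilon^{-2}C_{\Sigma,\theta}\,\Tay(r_\Sigma+r).
\end{equation}
One may take $C_{\Sigma,\theta}=C$ and $C_{\Sigma,\theta,\tau,r}=Ce^{\gamma_mr_0}$, where $r_0\le\Lambda^\infty/v$ is computed for the cutoff $\one_W$.
\end{corollary}
\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:QWM}]
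Given in Appendix \ref{app:main}.
\end{proof}

In \cite{QWM}, $C_{\Sigma,\theta}$ is $C$ times the number of low-energy basis states of a valley. That number is at least one for small $\theta$ and grows like $\theta^{-2}$, so our constant is smaller. The condition $r_\Sigma+r<\min\{\gamma_1,\gamma_2,\gamma_{12}\}$ imposed there is not needed for the inequality; it ensures that $\Tay(r_\Sigma+r)\to0$ as $\iip,\ijp\to\infty$.

Since $C_{\Sigma,\theta,\tau,r}$ is allowed to depend on $r$, the bare inequality \eqref{eq:QWM} holds for every cutoff, whatever $r'$ is, already by the crude bound \eqref{eq:crude} below. Its force lies in the size of that constant, which is why we have kept it explicit. Ours is bounded independently of $\tau$ and $r$, and in case (a) it is independent of $\theta$ as well.

\appendix

\section{Proofs of Lemmas \ref{lem:dos} and \ref{lem:taylor}}\label{app:model}

\begin{proof}[Proof of Lemma \ref{lem:dos}]
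For $\psi\in\ell^1(\Omega)$ and $\sigma\in\A_j$, let $(\G\psi)_\sigma(k):=\sum_{R\in\R_j}e^{-ik\cdot(R+\tau_\sigma)}\psi_{R\sigma}$. Translating $k$ by $G\in\R_j^*$ multiplies this by $e^{-iG\cdot\tau_\sigma}$. Poisson summation over $\R_1$ therefore gives
\begin{align*}
(\G H_{12}\psi)_\sigma(k)&=\frac1{|\Gamma|}\sum_{\ell,\sigma'}e^{iG_1^\ell\cdot\tau_\sigma}\hat h^{12}_{\sigma\sigma'}(k+G_1^\ell)(\G\psi)_{\sigma'}(k+G_1^\ell)\\
&=\sum_{\ell,\sigma'}t_\ell(k)_{\sigma\sigma'}(\G\psi)_{\sigma'}(k-\mG).
\end{align*}
The block $H_{12}^\dagger$ is treated likewise, and $H_{jj}$ becomes multiplication by $h_j$. Thus $\G H\psi=\eH(q)\G\psi$ on $q+\R_{\rm M}^*$. Now $H$ is bounded on $\ell^1$, $\eH(q)$ is uniformly bounded on $\ell^\infty$, and $f$ is entire. Hence $\G f(H)\psi=f(\eH(q))\G\psi$, and $f(\eH(q))$ has uniformly bounded absolute row sums. Taking for $\psi$ the unit vector at $R\sigma\in\R_j\times\A_j$ and inverting $\G$, we find
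\[
f(H)_{R\sigma,R\sigma}=\frac1{|\Gamma^*|}\int_{F_j}\sum_\ell f(\eH(k))_{k\sigma,\,(k+\mG)\sigma}\;e^{-i\mG\cdot(R+\tau_\sigma)}\,dk .
\]
If $\ell\ne0$, then $\mG\notin\R_j^*$ by Assumption \ref{as:inc}, so the mean of $e^{-i\mG\cdot R}$ over $R\in\R_j$, $|R|<L$, tends to $0$. By dominated convergence only $\ell=0$ survives the average. Each of the four orbitals accounts for a quarter of $\Omega_L$ in the limit, which gives the formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
For real $y$, the Taylor polynomial of $e^{iy}$ of order $N-1$ has error at most $|y|^N/N!$. We insert this into the Fourier representations of $t_\ell$ and $h_j$. For $|\zeta|\le\rho$ and $N=\ijp+1$,
\[
\|t_\ell(\tK_1+\zeta)-U_\ell^\ijp(\zeta)\|\le\frac{C\rho^N}{N!}\int_{\RR^2}|x|^Ne^{-\gamma_{12}|x|}\,dx\le C(N+1)(\rho/\gamma_{12})^N .
\]
For $h_j$, with $N=\iip+1$, the integral is replaced by a sum over $y\in\R_j+\tau_\sigma-\tau_{\sigma'}$. Unit cells have diameter less than $2a$, so
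\[
\sum_y|y|^Ne^{-\gamma_j|y|}\le C\int_0^\infty(s+2a)^{N+1}e^{-\gamma_js}\,ds\le C(N+1)!\,\gamma_j^{-N},
\]
and the remainder is at most $C(N+1)(\rho/\gamma_j)^N$. The blocks of $\cH-H^\infty$ are these remainders at $\zeta=\tilde\chi(\xi)$, together with the hops $\ell\notin\B_\tau$. The latter contribute at most $C\sum_{p_\ell>d_\tau}e^{-\gamma_{12}'p_\ell}\le Ce^{-\gamma_hd_\tau}$. Now apply \eqref{eq:norm}.
\end{proof}

\section{Proofs of Lemmas \ref{lem:count}--\ref{lem:duhamel}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:count}]
For $|\xi|>|K|$, the symbols of $\cH$ are $P_j^1(\xi)$ and either $t_\ell(\tK_1)$ or $0$. Let $\psi$ lie in the spectral subspace of $\cH(q)$ for $[-s,s]$ and vanish at all sites with $|\xi|\le L$, where $L\ge|K|$. By \eqref{eq:elliptic} and \eqref{eq:norm},
\[
s\|\psi\|\ge\|\one_{\{|\xi|>L\}}\cH\psi\|\ge(vL-C)\|\psi\| .
\]
This forces $\psi=0$ when $L=C(1+s)$ with $C$ large. So the subspace has dimension at most $\Tr\one_{\{|\xi|\le L\}}$, whose integral over $\mBZ$ is at most $C(1+s)^2$ by \eqref{eq:sites}. Summing over the shells $s-1\le|\lambda|\le s$, $s=1,2,\dots$, and using $|E|\le C$ proves the claim.
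\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $\phi(\xi):=\kappa\theta^{-1}\min\{b,\dist(\xi,X^c)\}$. By \eqref{eq:length}, $\phi$ changes by at most $\kappa p_\ell$ along an $\ell$-hop, and it does not change unless one end lies in $X$. By \eqref{eq:norm} and \eqref{eq:size}, we can fix $\kappa\le\gamma_h$ so small that
\[
\|e^\phi\sV e^{-\phi}-\sV\|\le C\sum_\ell e^{-\gamma_{12}'p_\ell}\big(e^{\kappa p_\ell}-1\big)\le\eta/8 .
\]
Consider the bounded operator $\Phi:=e^\phi\sP$. Since $e^\phi$ commutes with $\sH_0$, and $\sH'\sP=\sP\sH'\sP$,
\[
\sH_0\Phi=\Phi\,\sH'\sP-(e^\phi\sV e^{-\phi})\Phi-e^\phi(\sH'-\sH)\sP .
\]
As $\|\sH'\sP\|\le S$ and $S+\|\sV\|+\eta/8=\Lambda-\eta/8$, this yields
\[
\|\sH_0\Phi\|\le(\Lambda-\eta/8)\|\Phi\|+e^{\kappa b/\theta}\|\sH'-\sH\| .
\]
On the other hand, $\phi=0$ off $X$, so $\|\sH_0\Phi\|\ge\Lambda\|\one_X\Phi\|\ge\Lambda(\|\Phi\|-1)$. Therefore
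\[
\|\Phi\|\le8\eta^{-1}\big(\Lambda+e^{\kappa b/\theta}\|\sH'-\sH\|\big).
\]
It remains to note that $\Lambda\le C$ and $\one_Y\sP=e^{-\kappa b/\theta}\one_Y\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:duhamel}]
Split $\Pi=J+(1-\tsP)\Pi(1-\sP)$, where $J:=\Pi\sP+\tsP\Pi(1-\sP)$. The second summand contributes at most $2\sup_{|\lambda|>S}f(\lambda)$. For the first, $\tsH J-J\sH=Q\sP+\tsP Q(1-\sP)$. Differentiating $e^{is\tsH}Je^{i(t-s)\sH}$ in $s$ thus gives
\[
\|e^{it\tsH}J-Je^{it\sH}\|\le|t|\big(\|Q\sP\|+\|\tsP Q\|\big).
\]
Finally, $f(\lambda)=\frac1{2\pi}\int e^{it(\lambda-E)}e^{-\varepsilon^2t^2/2}\,dt$ and $\frac1{2\pi}\int|t|e^{-\varepsilon^2t^2/2}\,dt\le\varepsilon^{-2}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:QWM}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
b:=\frac{r-r_0}4,\qquad\mu:=e^{-\gamma_hd_\tau}+\Tay(\rho)+e^{-\kappa b/\theta},\qquad\omega:=e^{-\gamma_g\varepsilon^{-2}}.
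\]
We must show that ${\rm Err}\le C(\varepsilon^{-2}\mu+\varepsilon^{-1}\omega)$. Since $|\lambda-E|>\eta/4$ for $|\lambda|>S$,
\begin{equation}\label{eq:gauss}
f\le\varepsilon^{-1}\big(\one_{[-S,S]}+\omega\one_{[-S,S]^c}\big)g,\qquad g\le1 .
\end{equation}
Together with Lemma \ref{lem:count}, this gives
\begin{equation}\label{eq:crude}
{\rm Err}\le C\varepsilon^{-1}.
\end{equation}
If $b<\theta|K|$, then $\mu\ge e^{-\kappa|K|}$ and \eqref{eq:crude} suffices. So assume $b\ge\theta|K|$.

Let $\tK_j+T_j$ be the Voronoi cell of $\tK_j$ in $\D_j$. Then $T_j$ is a triangle centered at $0$, with inradius $|K|/2$ and circumradius $|K|$, so $W\subset T_j$. The cells of the two valleys together form a fundamental domain of $\R_j^*$. By Lemma \ref{lem:dos} and \eqref{eq:contdos}, it is enough to fix $\tK$ and compare $\sum_j\int_{T_j}n_j$ with $\sum_j\int_{\RR^2}\tilde n_j$, now regarded as integrals in $\xi$. Let
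\[
d(\xi):=\dist(\xi,Z)-r_0,\qquad\Pi:=\one_{\{d<2b\}},
\]
so that $W=\{d\le4b\}$. Let $\sP$ and $\tsP$ be the spectral projections of $\eH(q)$ and $\cH(q)$ for $[-S,S]$. All operator bounds below are uniform in $q$.

\medskip
\noindent\textbf{Step 1: low-energy states are small where $d\ge b$.} We claim that
\begin{equation}\label{eq:small}
\|\one_{\{d\ge b\}}\tsP\|\le C\mu,\qquad\|\one_Y\sP\|\le C\mu,\quad\text{where }Y:=\{d\ge b\}\cap(T_1\cup T_2).
\end{equation}
The first bound is Lemma \ref{lem:decay} for $\sH=H^\infty$, $\sH'=\cH$ and $X=\{d>0\}$, in view of \eqref{eq:r0} and Lemma \ref{lem:taylor}.

For the second, take $\sH=\sH'=\eH$, for which $\Lambda\le\Sigma+\eta$, and let $X$ be the disc $|\xi|<2|K|$ with both sets $Z_j-\tK_j$ removed. We check that $\dist(Y,X^c)\ge b$. Points of $Y$ are at least $b$ from $Z$, and at least $|K|\ge b$ from the outside of the disc. Any other point of $X^c$ is within $r_\Sigma$ of a nonzero point of $\D_1-\tK_1$ or $\D_2-\tK_2$. A point of $T_j$ is at least $|K|/2$ from the nonzero points of $\D_j-\tK_j$. It is at least $|K|/2-\theta|K|$ from those of the other layer, which differ by a rotation through $\theta$. Since $|K|/2-\theta|K|-r_\Sigma\ge r-b\ge b$, the claim follows.

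\medskip
\noindent\textbf{Step 2: the densities agree where $d<2b$.} Write
\[
Q:=\cH\Pi-\Pi\eH=(\cH-H^\infty)\Pi+(H^\infty\Pi-\Pi\eH).
\]
The first term has norm at most $C\mu$ by Lemma \ref{lem:taylor}. The second has no intralayer part, and it involves only hops with an end in $\{d<2b\}$, so its blocks obey the bound in \eqref{eq:size}. The hops with $\theta p_\ell>b$ contribute at most
\[
C\sum_{p_\ell>b/\theta}e^{-\gamma_{12}'p_\ell}\le Ce^{-\gamma_hb/\theta}\le C\mu .
\]
By \eqref{eq:length}, each remaining hop has both ends in $W$, where $H^\infty$ and $\eH$ have the same blocks. Its contribution therefore cancels unless it crosses the level $d=2b$. In that case both ends lie in the collar $N:=\{b\le d\le3b\}\subset Y$. Hence
\[
Q=\one_NQ_1\one_N+Q_2,\qquad\|Q_1\|\le C,\qquad\|Q_2\|\le C\mu,
\]
and \eqref{eq:small} gives $\|Q\sP\|+\|\tsP Q\|\le C\mu$. Apply Lemma \ref{lem:duhamel} with \eqref{eq:gauss}, and take the diagonal block at a site with $d<2b$. We obtain
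\[
|\tilde n_j-n_j|\le C(\varepsilon^{-2}\mu+\varepsilon^{-1}\omega)\qquad\text{on }\{d<2b\}\subset T_j .
\]

\medskip
\noindent\textbf{Step 3: both densities are negligible where $d\ge2b$.} On $T_j\cap\{d\ge2b\}$, the bounds \eqref{eq:gauss} and \eqref{eq:small} give
\[
0\le n_j\le2\varepsilon^{-1}\big(\|\one_Y\sP\|+\omega\big)\le C\varepsilon^{-1}(\mu+\omega).
\]
For the continuum model, we evaluate the trace in an eigenbasis of $\cH(q)$ and use \eqref{eq:gauss}, \eqref{eq:small} and Lemma \ref{lem:count}:
\begin{align*}
\sum_j\int_{\{d\ge2b\}}\tilde n_j&=\int_{\mBZ}\Tr\big[(1-\Pi)f(\cH)\big]\,dq\\
&\le\varepsilon^{-1}\int_{\mBZ}\big(\|(1-\Pi)\tsP\|+\omega\big)\Tr g(\cH)\,dq\le C\varepsilon^{-1}(\mu+\omega).
\end{align*}
Since $|T_j|\le C$, integrating the two pointwise bounds and adding this one completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:QWM}]
The cutoffs $\chi$ and $\one_W$ differ only on the shell $O:=\{r<\dist(\xi,Z)\le r'\}$. The two corresponding operators $\cH(q)$ thus differ by an operator of rank at most $2\Tr\one_O$. By the min-max principle for $|\cH(q)-E|$, their numbers of eigenvalues in any interval centered at $E$ differ by at most this rank. The superlevel sets of $f$ are such intervals, so the two traces of $f$ differ by at most $2\varepsilon^{-1}\Tr\one_O$. By \eqref{eq:sites}, replacing $\chi$ with $\one_W$ changes the DoS by at most $C\varepsilon^{-1}|O|$.

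As $r'\downarrow r$, the shells decrease to the empty set. Hence $|O|\le e^{-\gamma_mr}$ in both valleys once $r'-r$ is small. Now apply Theorem \ref{thm:main} to the cutoff $\one_W$, for which $\rho\le r_\Sigma+r$ and, by (b), $r_0\le\Lambda^\infty/v$. Since $\varepsilon\le1$, this gives \eqref{eq:QWM}.
\end{proof}

\end{document}
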